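# Non-representable proper morphisms in motivic homotopy theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chowdhury and D'Angelo proved purity, $f_\#\simeq f_!\Sigma^{\mathbb L_f}$, for all smooth morphisms of algebraic stacks. The proper half of their six-functor formalism still requires representability. We determine when this hypothesis can be removed. With coefficients in $\Lambda\subset\mathbb Q$, the map $f_!\to f_*$ is invertible if and only if $f$ is proper and its stabilizers are finite of order invertible in $\Lambda$. Without inverting the orders, it is universally invertible on compact objects exactly when the finite stabilizers are tame. For tame morphisms it is also invertible on algebraic K-theory with finite coefficients and on algebraic Morava K-theories. In each case proper base change holds, and purity becomes Atiyah duality.

## 1. Introduction

Stacks are quasi-compact, quasi-separated algebraic 1-stacks, and "representable" means representable by algebraic spaces. We write $\mathrm{SH}$ for the stable motivic homotopy category of stacks studied in [CD]. Fix a subring $\Lambda\subset\mathbb Q$, possibly $\mathbb Z$. Let $1_\Lambda$ be the $\Lambda$-local sphere and $\mathrm{SH}(\mathcal X)_\Lambda$ the subcategory of $\Lambda$-local objects. The *stabilizers* of a morphism are the automorphism group schemes of the geometric points of its geometric fibres. The *order* of a finite group scheme is its length.

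Chowdhury and D'Angelo construct $f_!$ for non-representable morphisms and prove $f_\#\simeq f_!\Sigma^{\mathbb L_f}$ for every smooth $f$ [CD, Theorem 2]. Khan [Kh25] proves this for general weaves. The equivalence $f_!\simeq f_*$ and the related exchange isomorphisms are obtained in [CD, Proposition C.1(iv)–(vi)] only for *representable* proper morphisms.

A separated morphism of finite type $f:\mathcal X\to\mathcal Y$ has a norm, or "forget supports", map $\mathrm{Nm}_f:f_!\to f_*$, recalled in §2.

**Definition.** Let $\mathcal P(f)$ be the class of $A\in\mathrm{SH}(\mathcal X)$ such that $\mathrm{Nm}_{f'}(A|_{\mathcal X'}\otimes F)$ is invertible for every base change $f':\mathcal X'\to\mathcal Y'$ of $f$ and every $F\in\mathrm{SH}(\mathcal X')$.

On $\mathcal P(f)$, the functor $f_*$ satisfies proper base change, the projection formula and the exchange isomorphisms (Proposition 2.2). If $f$ is smooth, purity becomes **Atiyah duality**:
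$$f_\#A\simeq f_*\Sigma^{\mathbb L_f}A\qquad\text{for }A\in\mathcal P(f).$$

### Previous results

The norm was known to be invertible for proper Deligne–Mumford morphisms in the setting of étale sheaves with coefficients prime to the inertia [Zh], and of rational étale motives [Kh19, Appendix A]. Deshmukh and Sefzig [DS] compare the motives of a Deligne–Mumford stack and its coarse space after inverting stabilizer orders.

The strongest results known to me are Khan's [Kh26], for topological weaves with suitable coefficients. He treats two cases:

- proper Deligne–Mumford morphisms, using invertibility of the Euler characteristics of finite étale covers;
- proper morphisms with tame inertia and invertible stabilizer orders, over an equicharacteristic base.

In $\mathrm{SH}$ these Euler characteristics need not be invertible, even rationally: that of $\mathbb C/\mathbb R$ has signature zero.

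When the orders are not invertible in the coefficients, the closest result is the motivic Adams isomorphism of Gepner and Heller [GH]. It concerns genuine equivariant spectra for a constant finite group whose order is invertible on the base scheme. In topology, Greenlees and Sadofsky [GS] proved Tate vanishing for Morava K-theory, and Cheng [Ch] extended the resulting duality to quotient orbifolds.

### New results

**Theorem A.** *Let $f:\mathcal X\to\mathcal Y$ be a separated morphism of finite type between noetherian stacks. The following are equivalent.*

1. *$f$ is proper, and its stabilizers are finite of order invertible in $\Lambda$.*
2. *$\mathrm{Nm}_f(1_\Lambda)$ is invertible.*
3. *$\mathrm{SH}(\mathcal X)_\Lambda\subset\mathcal P(f)$.*

There is no hypothesis of tameness, equal characteristic, orientability or étale descent. For example, $\overline{\mathcal M}_{1,1}\to\operatorname{Spec}\mathbb Z$ satisfies these conditions exactly when $1/6\in\Lambda$, and $B\alpha_p\to\operatorname{Spec}\mathbb F_p$ does exactly when $1/p\in\Lambda$.

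The next two theorems allow non-invertible orders. Call a proper morphism **$\Lambda$-tame** if its stabilizers are finite, and those in characteristic $p>0$ with $p\notin\Lambda^\times$ are linearly reductive. Thus $\mathbb Z$-tame means tame in the sense of [AOV].

**Theorem B (Adams isomorphism).** *Let $f:\mathcal X\to\mathcal Y$ be a proper morphism of noetherian stacks with finite stabilizers.*

1. *If $f$ is $\Lambda$-tame, every compact object of $\mathrm{SH}(\mathcal X)_\Lambda$ lies in $\mathcal P(f)$.*
2. *If $f$ is not $\Lambda$-tame, the norm of some geometric fibre $\mathcal X_k\to\operatorname{Spec}k$ is not invertible on some compact object of $\mathrm{SH}(\mathcal X_k)_\Lambda$.*
3. *Suppose $f$ is $\Lambda$-tame and $\mathcal Y$ is a scheme. For a homotopy ring spectrum $E\in\mathrm{SH}(\mathcal X)_\Lambda$, the following are equivalent: $\mathrm{Nm}_f(E)$ is invertible; $E$ is a retract of $K\otimes E$ for some compact $K\in\mathrm{SH}(\mathcal X)$; $E\in\mathcal P(f)$.*

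Now let $S$ be a noetherian scheme and $R\in\mathrm{SH}(S)$ an oriented homotopy commutative ring spectrum. For a prime $\ell$, let $[\ell](t)=\sum_{i\ge1}b_it^i$ be the $\ell$-series of its formal group law. Let $E$ be an $R$-module in the homotopy category. We say that $E$ has **locally constant finite height at $\ell$** if it is a finite sum of $R$-modules $E_e$, with $e\geq 1$, such that $b_1,\dots,b_{e-1}$ act nilpotently on $E_e$ and $b_e$ acts invertibly. The case $e=1$ says that $\ell$ is invertible.

**Theorem C (Tate vanishing).**

1. *Let $f:\mathcal X\to\mathcal Y$ be a $\Lambda$-tame proper morphism of noetherian stacks over $S$. Let $E\in\mathrm{SH}(S)_\Lambda$ be an $R$-module of locally constant finite height at each prime dividing the order of a stabilizer of $f$. Then $E|_{\mathcal X}\in\mathcal P(f)$.*
2. *Conversely, if the norm of $B\mu_\ell\to S$ is invertible on $R$, then $R$ has locally constant finite height at $\ell$. If $S$ is an $\mathbb F_\ell$-scheme and the norm of $B(\mathbb Z/\ell)\to S$ or $B\alpha_\ell\to S$ is invertible on $R$, then $\ell$ is invertible in $R$.*

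**Corollary D.** *Let $f$ be a proper morphism of noetherian stacks with finite stabilizers. Assume that those in characteristic $\ell$ are linearly reductive. Then $\mathrm{KGL}/\ell^r$ and the algebraic Morava K-theories $K(n)$ at $\ell$, for $1\le n<\infty$, lie in $\mathcal P(f)$. If $f$ is tame, the cofibre of $f_!\mathrm{KGL}\to f_*\mathrm{KGL}$ is rational.*

For instance, the moduli stacks of stable curves over $\mathbb Z[1/\ell]$ satisfy Atiyah duality in these theories, even when $\ell$ divides the orders of automorphism groups.

The proof is an induction on the order of stabilizers, with two ways of lowering it. One is to pass to finite covers (§4). The other is to pass to the complement of the zero section of a vector bundle (§3). The second is the main new step, and it works integrally.

## 2. Preliminaries

We use the following facts about $\mathrm{SH}$ of stacks [CD, Kh25].

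**(F1)** For $f$ of finite type, $f_!\dashv f^!$ exist, and $f_!$ satisfies base change and the projection formula. For $f$ smooth, so does $f_\#\dashv f^*$, and $f_\#\simeq f_!\Sigma^{\mathbb L_f}$.

**(F2)** Every map from an affine scheme to $\mathcal X$ factors, Nisnevich locally, through a smooth map $t:T\to\mathcal X$ with $T$ affine [CD, §2.1]. The category $\mathrm{SH}(\mathcal X)$ is the limit of the $\mathrm{SH}(T)$. Hence the $t^*$ are jointly conservative, and the objects $\Sigma^{a,b}t_\#1_\Lambda$ compactly generate $\mathrm{SH}(\mathcal X)_\Lambda$.

**(F3)** Localization, nil-invariance, and homotopy invariance for torsors under vector bundles hold.

**(F4)** For $g$ proper and representable, $g_!\simeq g_*$, compatibly with composition and base change.

We write $\langle B_i\rangle$ for the thick tensor ideal generated by objects $B_i$. All stratifications are finite and are obtained by noetherian induction. If $e_i$ are the inclusions of the strata, localization shows that every $B$ is an iterated extension of the objects $e_{i!}e_i^*B$.

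### The norm

Let $f$ be separated of finite type, so that its diagonal $\Delta$ is proper and representable. The norm is adjoint to
$$f^*f_!\simeq \mathrm{pr}_{1!}\mathrm{pr}_2^*\longrightarrow \mathrm{pr}_{1!}\Delta_*\Delta^*\mathrm{pr}_2^*\simeq \mathrm{pr}_{1!}\Delta_!\simeq\mathrm{id}.$$
This is the transformation induced by the map of integral kernels $1\to\Delta_!1$; compare [HM, §4]. It has two standard formal properties.

**(N1)** It is compatible with pullback, $!$-pushforward and tensor product on the base, since it comes from a map of kernels. In particular, it commutes with smooth base change.

**(N2)** $\mathrm{Nm}_{fg}$ is the horizontal composite of $\mathrm{Nm}_f$ and $\mathrm{Nm}_g$. This follows by factoring $\Delta_{fg}$ as $\Delta_g$ followed by a base change of $\Delta_f$. For proper representable $g$, $\mathrm{Nm}_g$ is the equivalence (F4).

**Lemma 2.1.**

(a) *$\mathcal P(f)$ is a thick tensor ideal, stable under base change. In its definition it suffices to use affine schemes $\mathcal Y'$. Membership can be checked over the smooth affine $\mathcal Y$-schemes. If $\mathcal Y$ is an algebraic space, it can be checked over a Nisnevich cover.*

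(b) *Let $g:\mathcal Z\to\mathcal X$ be proper and representable. Then $\mathrm{Nm}_f(g_*M)$ is invertible if and only if $\mathrm{Nm}_{fg}(M)$ is. If $g^*A\in\mathcal P(fg)$, then $A\otimes g_*1\in\mathcal P(f)$.*

(c) *If $h:\mathcal Y\to\mathcal W$ is proper and representable, then $\mathcal P(f)\subset\mathcal P(hf)$.*

*Proof.* The first sentence of (a) is clear. By (N1) and (F2), invertibility of a norm over $\mathcal Y'$ can be tested over smooth affine $T\to\mathcal Y'$, and Nisnevich locally on $T$. Locally, $T\to\mathcal Y$ factors through a member of the given covering family. This proves (a). Parts (b) and (c) follow from (N2), base change and the projection formula. ∎

**Proposition 2.2.** *Let $A\in\mathcal P(f)$. Let $y:\mathcal Y'\to\mathcal Y$ be a morphism, with base change $x:\mathcal X'\to\mathcal X$, and let $M=x^*A\otimes F$. The canonical maps*
$$y^*f_*A\to f'_*x^*A,\qquad f_*A\otimes B\to f_*(A\otimes f^*B)$$
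*are invertible. So is $y_!f'_*M\to f_*x_!M$ if $y$ is of finite type, and $y_\#f'_*M\to f_*x_\#M$ if $y$ is smooth.*

*If $f$ is smooth, then $f_\#A\simeq f_*\Sigma^{\mathbb L_f}A$. If moreover $1_\Lambda\in\mathcal P(f)$, then $f_\#1_\Lambda$ is dualizable in $\mathrm{SH}(\mathcal Y)_\Lambda$, with dual $f_\#\Sigma^{-\mathbb L_f}1_\Lambda$.*

*Proof.* By (N1), the norms identify the four maps with the corresponding equivalences for $f_!$. For the last of these, see [CD, Proposition C.1(vii)]. Atiyah duality is purity followed by the norm. Finally, $\underline{\mathrm{Hom}}(f_\#1_\Lambda,B)=f_*f^*B$ for $\Lambda$-local $B$. The projection formula therefore says that $f_\#1_\Lambda$ is dualizable, with dual $f_*1_\Lambda\simeq f_!1_\Lambda$. ∎

### Euler classes

Let $V$ be a vector bundle on $\mathcal X$, and let $q:V^\circ\to\mathcal X$ be the complement of its zero section. There is a cofibre sequence
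$$q_\#1\to1\xrightarrow{a_V}S^V,$$
where the Thom spectrum $S^V$ is invertible. Thus $q_\#1$ is dualizable, with dual $K_V=S^{-V}\otimes\operatorname{cofib}(a_V)$, and $q_*q^*F\simeq K_V\otimes F$.

Let $\mathrm{Nil}(V)$ be the class of objects $A$ such that $a_V^{\otimes m}\otimes A$ is null for some $m$. An object $A$ on a noetherian stack $\mathcal X$ is **Euler-nilpotent** if $g^*A\in\mathrm{Nil}(V)$ for every representable $g:\mathcal Z\to\mathcal X$ of finite type and every vector bundle $V$ of everywhere positive rank on $\mathcal Z$. This use of Euler classes is modelled on [GS, MNN].

**Lemma 2.3.** *Let $\mathcal X$ be noetherian.*

(a) *$\mathrm{Nil}(V)$ is a thick tensor ideal, and $g_!\mathrm{Nil}(g^*V)\subset\mathrm{Nil}(V)$ for $g$ of finite type. Membership can be checked on a stratification.*

(b) *If $A\in\mathrm{Nil}(V)$, then $A\in\langle A\otimes K_V\rangle$.*

(c) *The Euler-nilpotent objects form a thick tensor ideal containing the compact objects of $\mathrm{SH}(\mathcal X)_\Lambda$.*

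*Proof.* (a) If the $m$-th and $n$-th powers of $a_V$ kill the outer terms of a cofibre sequence, naturality shows that the $(m+n)$-th power kills the middle term. The remaining assertions follow from the projection formula and localization.

(b) If $a_V^{\otimes m}\otimes A=0$, then $A[1]$ is a retract of $A\otimes\operatorname{cofib}(a_V^{\otimes m})$. The latter is an iterated extension of twists of $A\otimes K_V$.

(c) It suffices to treat $t_\#1_\Lambda$, with $t$ as in (F2). Its pullback to $\mathcal Z$ is a $!$-pushforward from the noetherian algebraic space $T\times_{\mathcal X}\mathcal Z$. This space has a stratification on which $V$ is trivial. On each stratum $q$ has a section, so $a_V=0$. Apply (a). ∎

## 3. Removing the zero section

Suppose $\mathbb G_m$ acts on a stack $W$ by $\alpha:\mathbb G_m\times W\to W$. Call $M\in\mathrm{SH}(W)$ *conic* if there is an equivalence $\alpha^*M\simeq\mathrm{pr}^*M$. No coherence is required. The map $\alpha$ is the projection composed with the automorphism $(s,w)\mapsto(s,sw)$. By smooth base change, the functors $h^*$, $h_*$ and $h_!$ therefore preserve conic objects for equivariant $h$ of finite type.

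The following is the contraction lemma. The proof adapts Springer's homotopy argument [Sp].

**Lemma 3.1.** *Let $X$ be an affine scheme and let $r:C=\operatorname{Spec}\bigoplus_{n\ge0}B_n\to X$ be of finite presentation, with $B_0=\mathcal O(X)$. Let $i:X\to C$ be the vertex. For conic $M$,*
$$r_*M\simeq i^*M,\qquad i^!M\simeq r_!M.$$

*Proof.* Let $u$ be the open complement of $i$. The objects $u_!u^*M$ and $u_*u^*M$ are conic. By localization it suffices to prove two statements for conic $N$: if $i^*N=0$ then $r_*N=0$, and if $i^!N=0$ then $r_!N=0$.

The action extends to $\alpha:\mathbb A^1\times C\to C$, and $r\alpha=r\,\mathrm{pr}$. If $\iota_0,\iota_1$ are the sections at $0$ and $1$, then $\alpha\iota_0=ir$ and $\alpha\iota_1=\mathrm{id}$.

Suppose $i^*N=0$. Then $\iota_0^*\alpha^*N=0$, so $\alpha^*N$ is extended by zero from $\mathbb G_m\times C$. The equivalence over $\mathbb G_m\times C$ thus extends to a map $\theta:\alpha^*N\to\mathrm{pr}^*N$. Given $\phi:r^*D\to N$, consider
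$$\mathrm{pr}^*r^*D\simeq\alpha^*r^*D\xrightarrow{\alpha^*\phi}\alpha^*N\xrightarrow{\theta}\mathrm{pr}^*N.$$
Since $\mathrm{pr}^*$ is fully faithful, this composite is $\mathrm{pr}^*\psi$ for some $\psi$. Applying $\iota_0^*$ gives $\psi=0$. Applying $\iota_1^*$ then gives $\phi=0$, because $\iota_1^*\theta$ is invertible. As $D$ was arbitrary, $r_*N=0$.

Suppose $i^!N=0$. Over $\mathbb G_m\times C$, both $\alpha$ and $\mathrm{pr}$ are smooth with trivial relative cotangent bundle of rank one. So $\mathrm{pr}^!N\simeq\alpha^!N$ there. Since $\iota_0^!\alpha^!N=0$, this equivalence extends to a map $\theta:\mathrm{pr}^!N\to\alpha^!N$. Given $\phi:N\to r^!D$, write $\alpha^!\phi\circ\theta=\mathrm{pr}^!\psi$, using that $\mathrm{pr}^!$ is fully faithful. Applying $\iota_0^!$ and then $\iota_1^!$ gives $\phi=0$. Hence $r_!N=0$. ∎

Now let $f:\mathcal X\to X$ be a proper coarse moduli morphism with finite diagonal. Assume that $X$ is noetherian and affine, and that $\mathcal X$ has a finite flat cover by an affine scheme.

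Let $\rho:V\to\mathcal X$ be a vector bundle, with zero section $z$. Then $V$ also has a finite flat cover by an affine scheme, so its coarse space is
$$C=\operatorname{Spec}\bigoplus_{n\ge0}H^0(\mathcal X,\operatorname{Sym}^nV^\vee).$$
By the Keel–Mori theorem [KM], $C$ is of finite type over $X$ and $\pi:V\to C$ is a proper homeomorphism. The map $\pi$ is equivariant, and $\pi z=if$ and $r\pi=f\rho$. Consequently the base change of $\pi$ to the complement $u:C^\circ\to C$ of the vertex is a proper morphism $\pi^\circ:V^\circ\to C^\circ$.

**Proposition 3.2.** *If $q^*A\in\mathcal P(\pi^\circ)$, then $A\otimes K_V\in\mathcal P(f)$. If in addition $A\in\mathrm{Nil}(V)$, then $A\in\mathcal P(f)$.*

*Proof.* Make a base change to an affine $X$-scheme and keep the same notation. We will not need $C$ to remain a coarse space. Let $F=A\otimes F'$, with $F'$ arbitrary, and put $M=q^*F$. By hypothesis $\mathrm{Nm}_{\pi^\circ}(M)$ is invertible. We must show that $\mathrm{Nm}_f(q_*M)$ is invertible.

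Let $j:V^\circ\to V$ be the inclusion. We first claim that
$$\rho_*j_!M=0,\qquad \rho_!j_*M=0.\tag{1}$$
For the first equality, apply $\rho_*$ to $j_!M\to\rho^*F\to z_*F$ and use homotopy invariance. For the second, write $\rho^*F=\rho^!F_1$ with $F_1=S^{-V}\otimes F$, and apply $\rho_!$ to $z_*F_1\to\rho^!F_1\to j_*M$. The first map becomes a section of the counit $\rho_!\rho^!F_1\to F_1$. That counit is invertible by purity and homotopy invariance. This proves (1).

The objects $\pi_*j_!M$ and $\pi_!j_*M$ are conic. Lemma 3.1 and (1) give
$$i^*\pi_*j_!M\simeq f_*\rho_*j_!M=0,\qquad i^!\pi_!j_*M\simeq f_!\rho_!j_*M=0.$$
Since $\pi j=u\pi^\circ$, we also have $i^*\pi_!j_!M=0$ and $i^!\pi_*j_*M=0$. Thus $i^*\mathrm{Nm}_\pi(j_!M)$ and $i^!\mathrm{Nm}_\pi(j_*M)$ are maps between zero objects. Both norms restrict over $C^\circ$ to the equivalence $\mathrm{Nm}_{\pi^\circ}(M)$. The pairs $(u^*,i^*)$ and $(u^*,i^!)$ are conservative, so both norms are invertible.

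It follows that $\mathrm{Nm}_\pi$ is invertible on the cofibre of $j_!M\to j_*M$. This cofibre has the form $z_*Q$. Applying $\rho_*$ and using (1) gives $Q\simeq q_*M$. By (N2), $\mathrm{Nm}_{\pi z}(Q)=\mathrm{Nm}_{if}(Q)$ is invertible, and hence so is $i_*\mathrm{Nm}_f(Q)$. Since $i_*$ is conservative, the first assertion follows. The second follows from Lemma 2.3(b). ∎

## 4. Finite covers

A *real point* of a stack is a point with values in a real closed field.

**Lemma 4.1.** *Let $g_1,\dots,g_s$ be finite étale morphisms to a noetherian stack $\mathcal X$, and let $\lambda_i\in\Lambda$. For a geometric or real point $\xi$ of $\mathcal X$, let $n_i(\xi)$ be the number of rational points in the fibre of $g_i$ over $\xi$. If $\sum\lambda_in_i(\xi)=1$ for all such $\xi$, then $1_\Lambda\in\langle g_{i*}1\rangle$.*

*Proof.* The objects $D_i=g_{i*}1\simeq g_{i\#}1$ are dualizable, as can be checked on schemes. Let $\chi(D_i)$ be their categorical Euler characteristics. The endomorphism $v=\sum\lambda_i\chi(D_i)$ of $1_\Lambda$ factors through $\bigoplus D_i\otimes D_i^\vee\otimes1_\Lambda$. It suffices to show that $v$ is invertible.

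Over a field $K$, the Euler characteristic of a finite étale scheme is its trace form in $\mathrm{GW}(K)$ [Ho, Theorem 1.9]. The rank of this form counts geometric points, and its signatures count points over the real closures of $K$. So $v_K-1$ has rank zero and all signatures zero. Such an element of $\mathrm{GW}(K)\otimes\Lambda$ is nilpotent [MH, Chapter III, §3]. Hence $v_K$ is invertible.

On a noetherian affine scheme $T\to\mathcal X$, the cofibre of $v$ is compact in $\mathrm{SH}(T)_\Lambda$ and vanishes at every point. By continuity of $\mathrm{SH}$ [Ho, Appendix C], it vanishes on a nonempty open subset of each integral closed subscheme. It is therefore zero by localization. Conclude by (F2). ∎

**Lemma 4.2.** *Let $\mathcal X$ be a noetherian stack without real points. Let $g$ be a finite flat cover of $\mathcal X$ of degree $p^r$, where $p\in\Lambda^\times$ is prime. There is an integer $n$ prime to $p$ such that $1_\Lambda\in\langle g_*1\rangle$ over $\mathcal X[1/n]$.*

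*Proof.* Let $\mathcal W\subset\mathcal X$ be a nonempty reduced closed substack. Choose a smooth map $U\to\mathcal W$ with $U$ integral and affine. Take the maximal étale subalgebra of the generic fibre of $g_U$ and spread it out. After shrinking $U$, we get $g_U=hw$, with $h$ finite étale and $w$ a finite flat universal homeomorphism. Either $U$ lies over some $\mathbb F_{p'}$, or we may shrink further so that $w$ is an isomorphism on reductions.

By topological invariance of the étale site, such a factorization is unique up to unique isomorphism. It therefore descends to the open image of $U$ in $\mathcal W$.

We obtain a stratification of $\mathcal X$ with such a factorization on each stratum. Let $n$ be the product of the primes $p'\ne p$ that occur. On each stratum of $\mathcal X[1/n]$ we have $w_*1_\Lambda\simeq1_\Lambda$. This follows either from nil-invariance, or from the invariance of $\mathrm{SH}[1/p]$ under universal homeomorphisms of $\mathbb F_p$-schemes [EK, Theorem 2.1.1].

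Write $h=\coprod h_m$, where $w$ has degree $m$ over the source of $h_m$. Then $g_*1_\Lambda\simeq\bigoplus h_{m*}1_\Lambda$ and $\sum m\deg h_m=p^r$. Lemma 4.1, with $\lambda_m=m/p^r$, proves the claim on each stratum. Localization and the projection formula prove it on $\mathcal X[1/n]$. ∎

To handle real points we use Dress's method with the Burnside ring [Dr].

**Lemma 4.3.** *Let $N$ be a normal subgroup of a finite group $\Gamma$, with $|N|\in\Lambda^\times$. Put*
$$\mathcal C=\{1\}\cup\{c\in\Gamma\setminus N:c^2=1\}.$$
*There are finitely many finite $\Gamma$-sets $Y_i$ on which $N$ acts freely, and $\lambda_i\in\Lambda$, such that $\sum\lambda_i|Y_i^c|=1$ for all $c\in\mathcal C$.*

*Proof.* The functions $c\mapsto|Y^c|$, for finite $\Gamma$-sets $Y$, span a $\Lambda$-subalgebra $B\subset\Lambda^{\mathcal C}$. Those for which $N$ acts freely span an ideal $I$. We must show that $I=B$.

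Since $\Lambda^{\mathcal C}$ is finite over $B$, every maximal ideal of $B$ is the kernel of evaluation at some $c$, modulo a maximal ideal $(\ell)$ of $\Lambda$. Here $\ell=0$ if $\Lambda=\mathbb Q$. It suffices to find a subgroup $H$ such that $H\cap N=1$ and $|(\Gamma/H)^c|\not\equiv0\pmod\ell$.

If $\ell=2$, let $H$ be a Sylow $2$-subgroup. Then $H\cap N=1$, and $|(\Gamma/H)^c|\equiv[\Gamma:H]\equiv1\pmod 2$.

Otherwise let $H=\langle c\rangle\times P$, where $P$ is a Sylow $\ell$-subgroup of the centralizer $C_\Gamma(c)$, or $P=1$ if $\ell=0$. Then $H\cap N\subset\langle c\rangle\cap N=1$. Moreover, $c$ is the only element of its order in $H$. Hence $|(\Gamma/H)^c|=[C_\Gamma(c):H]$, which is nonzero modulo $\ell$. ∎

## 5. Local structure

In this section $X$ is the spectrum of a henselian noetherian local ring of residue characteristic $p\ge0$, and $\mathcal X\to X$ is a proper coarse moduli morphism with finite diagonal. The reduced closed fibre $\mathcal G$ is the residual gerbe of the unique closed point. It is a gerbe over a field $k$, and in particular it is smooth over $k$. Let $G$ be its stabilizer over $\bar k$.

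**Lemma 5.1.**

(a) *There is a finite flat cover $g:Z\to\mathcal X$ with $Z$ affine. If $G$ is connected and nontrivial, its degree can be taken to be a power of $p$.*

(b) *There are a finite group $\Gamma$ and a $\Gamma$-torsor on $\mathcal X$ such that the induced homomorphism $G\to\Gamma$ has kernel $G^0$ and normal image.*

(c) *If $\mathcal X$ is tame and $G\ne1$, there is a nonzero vector bundle on $\mathcal X$ whose geometric fibre at the closed point has no nonzero $G$-invariants.*

*Proof.* (a) We use the usual slicing argument, keeping track of the degree. Take a point of $\mathcal G$ over an algebraic extension $L/k$. By (F2) it lifts to a smooth affine $U\to\mathcal X$. Its image $u$ is a closed point of the smooth $k$-scheme $U_{\mathcal G}=U\times_{\mathcal X}\mathcal G$, and $k(u)\subset L$. After shrinking $U$, lift a regular system of parameters of $\mathcal O_{U_{\mathcal G},u}$ to functions on $U$. Let $Z'$ be their zero scheme.

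Every map from the spectrum of a field to $\mathcal G$ is flat. So, at points over $u$, these functions form a regular sequence on the fibres of $U\to\mathcal X$. By the slicing criterion, $Z'\to\mathcal X$ is flat at $u$.

The map $Z'\to X$ is quasi-finite at $u$. Since $X$ is henselian, $Z=\operatorname{Spec}\mathcal O_{Z',u}$ is finite over $X$. As the diagonal is finite, $Z\to\mathcal X$ is finite and flat. Its restriction to $\mathcal G$ is $\operatorname{Spec}k(u)\to\mathcal G$, so it has constant degree $[k(u):k]\,|G|$.

Suppose $G$ is connected and nontrivial. Then $p>0$ and $|G|$ is a power of $p$. Over a perfect field, any two objects of $\mathcal G$ are uniquely isomorphic, since their Isom-scheme is finite with one geometric point. By Galois descent, $\mathcal G$ has a point over the perfect closure of $k$. Take this field for $L$. Then $[k(u):k]$ is also a power of $p$.

(b) Rigidify $\mathcal G$ along the identity component of its inertia [AOV, Theorem A.1]. The result is a Deligne–Mumford gerbe over $k$, with stabilizer $\pi_0(G)$. A point over a finite separable extension is a finite étale cover of this gerbe. Taking a Galois closure presents the gerbe as $[\operatorname{Spec}L'/\Gamma]$, with $L'$ a field. Its stabilizer is the normal subgroup $\ker(\Gamma\to\operatorname{Aut}L')$. This gives the required torsor on $\mathcal G$.

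The terms $Z_n$ of the Čech nerve of $g$ are finite over the henselian scheme $X$. Finite étale covers of $Z_n$ are therefore equivalent to those of $Z_n\times_{\mathcal X}\mathcal G$. By descent, the torsor extends to $\mathcal X$.

(c) Let $W=g_*\mathcal O_Z$, with geometric fibre $\overline W$ at the closed point. The group $G$ acts freely on $\operatorname{Spec}\overline W$, so $\overline W^G\ne\overline W$.

By tameness, $H^0(\mathcal X,-)$ is exact on quasi-coherent sheaves [AOV, Theorem 3.2]. A $k$-basis of $H^0(\mathcal G,W|_{\mathcal G})$ therefore lifts to a map $\mathcal O^s\to W$. This map is injective on the fibre at the unique closed point, so its cokernel is a vector bundle. The fibre of the cokernel is $\overline W/\overline W^G$. It is nonzero, and it has no invariants because $G$ is linearly reductive. ∎

## 6. The induction

**Theorem 6.1.** *Let $f:\mathcal X\to\mathcal Y$ be a proper morphism of noetherian stacks with finite stabilizers, and let $A\in\mathrm{SH}(\mathcal X)_\Lambda$. Assume one of the following:*

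(I) *the orders of all stabilizers are invertible in $\Lambda$;*

(II) *$f$ is $\Lambda$-tame and $A$ is Euler-nilpotent.*

*Then $A\in\mathcal P(f)$.*

*Proof.* By Lemma 2.1(a) we may assume that $\mathcal Y$ is a scheme. The diagonal of $f$ is finite, so the order of the stabilizer is upper semicontinuous and bounded. We induct on a bound $d$, for all such morphisms to noetherian schemes at once. If $d=1$, then $f$ is representable and (F4) applies.

Both hypotheses pass to stacks representable and of finite type over $\mathcal X$. Indeed, their stabilizers are subgroups of those of $\mathcal X$, and subgroups of finite linearly reductive group schemes are linearly reductive [AOV, §2].

The coarse space $X$ is proper over $\mathcal Y$ [KM]. By Lemma 2.1(c) we may replace $f$ by $\mathcal X\to X$. By Lemma 2.1(a) it suffices to work over an affine Nisnevich neighbourhood of each point $x\in X$. Below, *shrinking* means passing to a smaller such neighbourhood.

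Coarse spaces commute with flat base change, so Lemma 5.1 applies over the henselization at $x$. Its covers, torsors and vector bundles extend to $\mathcal X$ after shrinking. In particular, we may assume that we are in the setting of Proposition 3.2.

Let $G$ be the stabilizer over $x$, and let $p$ be the residue characteristic. If $|G|<d$, shrink and apply the induction hypothesis. So assume $|G|=d>1$. Each of the following two situations completes the inductive step.

**Covers.** *Suppose there are finitely many finite flat maps $g_i:\mathcal Z_i\to\mathcal X$ such that $1_\Lambda\in\langle g_{i*}1\rangle$ and all stabilizers of $\mathcal Z_i$ over $x$ have order less than $d$.*

The locus in $\mathcal Z_i$ where the order is at least $d$ is closed. Its image in $X$ is closed and misses $x$. Remove this image. By induction, $g_i^*A\in\mathcal P(fg_i)$. Lemma 2.1(b) gives
$$A=A\otimes1_\Lambda\in\langle A\otimes g_{i*}1\rangle\subset\mathcal P(f).$$

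**Bundles.** *Suppose (II) holds and there is a vector bundle $V$ of positive rank whose geometric fibre over $x$ has no nonzero $G$-invariants.*

The locus in $V^\circ$ where the stabilizer has order at least $d$ is closed, is stable under scaling, and has no point over $x$. It is the preimage of a closed subset of $\mathbb P(V)$, so its image in $X$ is closed. Remove this image. By induction, $q^*A\in\mathcal P(\pi^\circ)$. Proposition 3.2 gives $A\in\mathcal P(f)$.

It remains to show that one of these situations occurs. Take the $\Gamma$-torsor of Lemma 5.1(b), and let $N\simeq\pi_0(G)$ be the image of $G$. We first arrange two conditions on real points.

- If $p>0$, Hensel's lemma lets us shrink so that $y^2+y+p$ has a root on $X$. Since $1-4p<0$, the stack $\mathcal X$ then has no real points.
- If $p=0$, invert $2$ on $X$. Replace the torsor by its product with the torsor of square roots of $-1$, and replace $(\Gamma,N)$ by $(\Gamma\times\{\pm1\},N\times1)$. The monodromy at every real point is then an involution outside $N$.

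A finite $\Gamma$-set $Y$ defines a finite étale cover of $\mathcal X$. Its fibre at a geometric or real point has $|Y^c|$ rational points, where $c$ generates the monodromy. By the arrangements above, $c$ lies in the set $\mathcal C$ of Lemma 4.3. If $Y^N=\varnothing$, the stabilizers of the cover over $x$ have order less than $d$.

*Case 1: $N=1$ and $p\in\Lambda^\times$.* Then $G$ is connected. Lemmas 5.1(a) and 4.2 give, after shrinking, a cover as in **Covers**.

*Case 2: (I) holds and $N\ne1$.* Lemmas 4.3 and 4.1 give covers as in **Covers**.

These cases exhaust (I), since $N=1$ forces $|G|$ to be a nontrivial power of $p$. Now assume (II).

*Case 3: $p=0$ or $p\notin\Lambda^\times$.* All points of the henselization have characteristic $0$ or $p$, so the stack is tame over it. Lemma 5.1(c) gives a bundle as in **Bundles**.

*Case 4: $p\in\Lambda^\times$, $N\ne1$ and $p\nmid|N|$.* The $\Gamma$-representation $\mathbb Z_{(p)}[\Gamma]/\mathbb Z_{(p)}[\Gamma]^N$ is free and nonzero, and its reduction modulo $p$ has no $N$-invariants. It defines a bundle over the henselization, which spreads out to one as in **Bundles**.

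*Case 5: $p\in\Lambda^\times$ and $p\mid|N|$.* Take the $\Gamma$-sets $\Gamma$ and $\Gamma/P_\ell$, where $P_\ell$ is a Sylow subgroup for each prime $\ell\ne p$ dividing $|\Gamma|$. None has an $N$-fixed point. The greatest common divisor of their cardinalities is a power of $p$, hence a unit in $\Lambda$. There are no real points, so Lemma 4.1 gives covers as in **Covers**.

Cases 1, 3, 4 and 5 exhaust (II). ∎

Case (I) proves (1)⇒(3) in Theorem A. Case (II) and Lemma 2.3(c) prove Theorem B(1).

## 7. Oriented theories

We keep the letters $R$ and $E$ for their pullbacks to stacks over $S$. We recall the standard consequences of an orientation [Dé], in the form needed for stacks.

Since $\mathbb G_m$-torsors are Zariski locally trivial, the motive of the stack $B\mathbb G_m$ is that of $\mathbb P^\infty$ [MV, §4, Proposition 3.7]. So $R^{2*,*}(B\mathbb G_m)$ is the graded power series ring $R^{2*,*}(S)[[t]]$. A line bundle $L$ on a stack $\mathcal Z$ gives a ring map from it to $R^{2*,*}(\mathcal Z)$. This map sends $t$ to $c_1(L)$ and $[\ell](t)$ to $c_1(L^{\otimes\ell})$.

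The universal Thom class gives an equivalence $S^L\otimes E\simeq\Sigma^{2,1}E$, under which $a_L\otimes E$ is multiplication by $c_1(L)$. For $h:\mathbb P(V)\to\mathcal Z$, the powers of $c_1(\mathcal O(1))$ give the projective bundle decomposition of $R\otimes h_*1$. Both equivalences can be checked on schemes by (F2).

**Proof of Theorem C(1).** We may assume that $\mathcal Y$ is a scheme. By Theorem 6.1 it suffices to show that $E$ is Euler-nilpotent on $\mathcal X$. Let $n$ be the least common multiple of the orders of the stabilizers. Let $\mathcal Z\to\mathcal X$ be representable and of finite type.

*Step 1. If $\ell\mid n$ and $c_1(L^{\otimes\ell})$ acts nilpotently on $E|_{\mathcal Z}$, then so does $c_1(L)$.*

Work on a summand $E_e$, and write
$$[\ell](t)=(b_1t+\dots+b_{e-1}t^{e-1})+t^ew(t),\qquad w(0)=b_e.$$
The first term acts nilpotently. The class $w(c_1(L))$ acts invertibly: this can be checked on affine schemes on which $L$ is trivial, and there it equals $b_e$. All these operators commute, so $c_1(L)^e$ acts nilpotently.

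*Step 2. For every line bundle $L$ on $\mathcal Z$, we have $E\in\mathrm{Nil}(L)$.*

By Lemma 2.3(a) we may stratify. So assume that $\mathcal Z$ is reduced with finite flat inertia, and hence is a gerbe over an algebraic space. A character of a finite group scheme is killed by the order of the group. The inertia therefore acts trivially on $L^{\otimes n}$ at every point. By flatness and reducedness, it acts trivially everywhere.

Thus $L^{\otimes n}$ descends to the algebraic space, and after further stratification it is trivial. Applying Step 1 repeatedly shows that $c_1(L)$ acts nilpotently on $E$. The Thom isomorphism gives the claim.

*Step 3. For every $V$ of positive rank on $\mathcal Z$, we have $E\in\mathrm{Nil}(V)$.*

On $h:\mathbb P(V)\to\mathcal Z$ there is a line subbundle $L\subset h^*V$, and $a_{h^*V}$ factors through $a_L$. Step 2, applied to $\mathbb P(V)$, gives $h^*E\in\mathrm{Nil}(h^*V)$. Hence $E\otimes h_*1\in\mathrm{Nil}(V)$. Finally, $E$ is a retract of $R\otimes E$, which is a retract of $R\otimes h_*1\otimes E$ by the projective bundle formula. ∎

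**Proof of Corollary D.** Take $S=\operatorname{Spec}\mathbb Z$ and $\Lambda=\mathbb Z_{(\ell)}$. All primes other than $\ell$ act invertibly, so only the height at $\ell$ needs checking.

For the multiplicative formal group law of $\mathrm{KGL}$, the coefficients $b_1,\dots,b_{\ell-1}$ are divisible by $\ell$, and $b_\ell$ is a unit. So Theorem C applies to $\mathrm{KGL}/\ell^r$.

Next choose polynomial generators $x_i$ of the $\ell$-local Lazard ring with $x_{\ell^n-1}=v_n=b_{\ell^n}$. Morava K-theory is the $\mathrm{MGL}$-module
$$K(n)=v_n^{-1}\mathrm{MGL}_{(\ell)}/(\ell,\ x_i:i\ne\ell^n-1).$$
Each element that has been killed acts with square zero. For degree reasons, $b_i\in(\ell,x_1,\dots,x_{\ell^n-2})$ when $i<\ell^n$. So these $b_i$ act nilpotently, while $b_{\ell^n}$ acts invertibly. Theorem C applies again.

If $f$ is tame, the cofibre of $\mathrm{Nm}_f(\mathrm{KGL})$ vanishes modulo every prime, so it is rational. ∎

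## 8. The converses

Let $E\in\mathrm{SH}(\mathcal X)$ have a unit $1\to E$. Say that $(f,E)$ satisfies **(U)** if the adjoint map $1_{\mathcal Y}\to f_*E$ factors through $\mathrm{Nm}_f(E)$. This holds if that norm is invertible.

Property (U) is preserved by unital maps $E\to E'$, by naturality. It is preserved by base change, by (N1). For proper representable $g$, it passes from $(f,E)$ to $(fg,g^*E)$: use the unital map $E\to g_*g^*E$ and (N2).

**Lemma 8.1.** *Suppose $\mathcal Y$ is a scheme, $E$ is a homotopy ring spectrum, and $(f,E)$ satisfies (U). Then $E$ is a retract of $K\otimes E$ for some compact $K\in\mathrm{SH}(\mathcal X)$.*

*Proof.* Write $1_{\mathcal X}$ as a filtered colimit of compact objects $K_i$. Since $1_{\mathcal Y}$ is compact and $f_!$ preserves colimits, the given map $1_{\mathcal Y}\to f_!E$ lifts to some $f_!(K_i\otimes E)$. Applying the norm and adjunction, we factor the unit as $1\to K_i\otimes E\to E$. The composite
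$$E\to K_i\otimes E\otimes E\to K_i\otimes E\to E,$$
whose middle map is multiplication, is then the identity. ∎

Lemma 8.1, Lemma 2.3(c) and Theorem 6.1 prove Theorem B(3). The next proposition proves Theorem C(2).

**Proposition 8.2.** *Let $b:BH\to S$ be the structure map, and suppose $(b,R)$ satisfies (U).*

(a) *If $H=\mu_\ell$, then $R$ has locally constant finite height at $\ell$.*

(b) *If $S$ is an $\mathbb F_\ell$-scheme and $H$ is $\mathbb Z/\ell$ or $\alpha_\ell$, then $\ell$ is invertible in $R^{0,0}(S)$.*

*Proof.* (a) Let $L$ be the tautological line bundle. By Lemmas 8.1 and 2.3(c), $c_1(L)^m=0$ in $R^{2m,m}(B\mu_\ell)$ for some $m$. The stack $B\mu_\ell$ is the complement of the zero section of $L^{\otimes\ell}$ over $B\mathbb G_m$. The Gysin sequence therefore gives
$$t^m=[\ell](t)\,h(t)\quad\text{in }B[[t]],\qquad B=R^{2*,*}(S).$$

At each prime ideal of $B$, the orders of vanishing in $t$ of the two factors add up to $m$. Both orders are upper semicontinuous on $\operatorname{Spec}B$. Hence both are finite and locally constant. This gives a finite product decomposition $B=\prod B_e$, where $b_1,\dots,b_{e-1}$ are nilpotent in $B_e$ and $b_e$ is a unit. Idempotents of a commutative $\mathbb Z$-graded ring have degree zero, so they split $R$ as required.

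(b) The group $H$ is the kernel of $\phi:\mathbb G_a\to\mathbb G_a$, where $\phi(y)=y^\ell-y$ or $\phi(y)=y^\ell$. Let $s:S\to BH$ be the canonical finite cover. By (U) and (N2), the unit $1\to R$ factors through
$$\tau:b_!R\to b_!s_*R\simeq R.$$

The map $\kappa:\mathbb A^1=\mathbb G_a/H\to BH$ is a $\mathbb G_a$-torsor. Hence $\kappa_\#1\simeq1$ and $\kappa_!1\simeq\Sigma^{-2,-1}1$. The base change of $s$ along $\kappa$ is $\phi$. Tensor $R\to s_*R$ with $\kappa_!1$ and apply $b_!$. Base change and the projection formula then identify $\Sigma^{-2,-1}\tau$ with pullback along $\phi$ on the compactly supported $R$-cohomology of $\mathbb A^1_S$.

Thus the map induced by $\tau$ on $[1,-]$ is isomorphic to $\phi^*$ on
$$R^{2,1}(\mathbb P^1_S,\infty)=R^{0,0}(S)\cdot c_1(\mathcal O(1)).$$
This is multiplication by $\deg\phi=\ell$. So $1\in\ell R^{0,0}(S)$. ∎

**Corollary 8.3.** *Let $k$ be algebraically closed. Let $H$ be either a group scheme over $k$ of prime order $\ell\notin\Lambda^\times$, or a nonzero abelian variety over $k$. Then $(BH\to\operatorname{Spec}k,\,1_\Lambda)$ does not satisfy (U).*

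*Proof.* In the first case, $H$ is $\mu_\ell$, or $k$ has characteristic $\ell$ and $H$ is $\mathbb Z/\ell$ or $\alpha_\ell$. Property (U) would pass to the mod $\ell$ motivic cohomology spectrum. This spectrum is nonzero, and in it both $\ell$ and $[\ell](t)$ vanish. That contradicts Proposition 8.2.

Let $H$ be an abelian variety of dimension $g>0$, and let $b$ be the structure map of $BH$. The adjoint representation is trivial, so $\mathbb L_b\simeq\mathcal O^g[-1]$. Purity gives $b_!1_\Lambda\simeq\Sigma^{2g,g}b_\#1_\Lambda$. By (F2), $b_\#1$ is a colimit of suspension spectra of smooth schemes. So $b_!1_\Lambda$ is $g$-connective for the homotopy $t$-structure, and $[1,b_!1_\Lambda]=0$ by Morel's connectivity theorem [Mo]. But the unit $1\to b_*1_\Lambda$ is nonzero, as one sees by restricting to the base point. ∎

We need two standard facts about a finite group scheme $G$ over an algebraically closed field.

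- If $G$ is not linearly reductive, the characteristic is some $p>0$, and $G$ contains $\mathbb Z/p$ or $\alpha_p$.
- If a prime $\ell$ divides $|G|$, then $G$ has a subgroup of order $\ell$.

Both follow from Cauchy's theorem and the fact that a connected finite group scheme containing no $\alpha_p$ is diagonalizable [DG, IV, §3, 3.6–3.7].

**End of the proof of Theorem A.** We have proved (1)⇒(3), and (3)⇒(2) is immediate. Assume (2). Then $(f,1_\Lambda)$ satisfies (U). After base change we may assume that $\mathcal Y$ is a noetherian affine scheme.

*Properness.* By Olsson's Chow lemma [Ol, Theorem 1.1], there is a proper surjection $Z\to\mathcal X$ with $Z$ a quasi-projective $\mathcal Y$-scheme. It suffices to show that $Z\to\mathcal Y$ is proper. This morphism inherits (U).

If it is not proper, there are a discrete valuation ring $O$ over $\mathcal Y$, with fraction field $K$, and a $K$-point of $Z$ that does not extend to $O$. This point is a closed immersion $\operatorname{Spec}K\to Z_O$. So $j:\operatorname{Spec}K\to\operatorname{Spec}O$ inherits (U).

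The resulting composite $1\to j_!1_\Lambda\to1_\Lambda$ is a unit at the generic point and zero at the closed point. Map it to $\mathrm{KGL}^{0,0}(O)\otimes\Lambda=K_0(O)\otimes\Lambda=\Lambda$. On this group, restriction to either point is an isomorphism. This is a contradiction, so $f$ is proper.

*Stabilizers.* Let $G$ be a stabilizer over an algebraically closed field $k$. It is a proper group scheme. If it is not finite, it contains the nonzero abelian variety $H=G^0_{\mathrm{red}}$. If it is finite of order not invertible in $\Lambda$, it contains a subgroup $H$ of prime order $\ell\notin\Lambda^\times$.

In either case $BH\to\mathcal X_k$ is representable. It is proper, because $BH$ is proper over $k$ and $\mathcal X_k$ is separated. So $BH\to\operatorname{Spec}k$ inherits (U), contradicting Corollary 8.3. ∎

**Proof of Theorem B(2).** If $f$ is not $\Lambda$-tame, some stabilizer over an algebraically closed field $k$ of characteristic $\ell\notin\Lambda^\times$ contains $H=\mathbb Z/\ell$ or $H=\alpha_\ell$. Let $g:BH\to\mathcal X_k$ be the resulting finite representable morphism.

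The unit of $\mathrm{SH}(BH)_\Lambda$ is compact, since it equals $\kappa_\#1_\Lambda$ for the map $\kappa:\mathbb A^1\to BH$ used in Proposition 8.2. The functor $g^!$ preserves sums. Indeed, this can be checked after smooth base change to schemes, where $g_!$ preserves compact objects [CiD, §4.2]. So $g_*1_\Lambda$ is compact in $\mathrm{SH}(\mathcal X_k)_\Lambda$. By Lemma 2.1(b) and Corollary 8.3, the norm is not invertible on it. ∎
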